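\documentclass[10pt, twocolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Xb}{\mathcal{X}_{12}}

\begin{document}

\title{Optimal Scheduling of Two Traffic Classes with Convex Delay Costs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In many networks a packet becomes more urgent the longer it waits. The generalized $c\mu$ rule schedules such traffic optimally in the heavy-traffic limit. At a fixed load, the optimal strategy has remained unknown even for two classes with quadratic costs. In this work, the two-class problem is solved at every stable load for convex delay costs of polynomial growth. The model covers the preemptive M/M/1 queue, the work-conserving nonpreemptive M/G/1 queue and slotted links with retransmissions. The optimal policy is proven to be monotone, and is given by the sign of the limit of an explicit recursion. If the scheduler observes only the age of the oldest packet of each class, an index policy is exactly optimal. This policy is found in closed form when both costs are quadratic or one is linear. In the quadratic case, it is the generalized $c\mu$ rule with a constant head start given by a Pollaczek--Khinchine formula. Two examples delimit these results: (i) observing the ages of the younger packets can strictly reduce the cost; (ii) with three classes, every index policy can be suboptimal.
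\end{abstract}

\section{Introduction}
\label{intro}
Sharing a server among traffic classes with different delay requirements is a classical problem of queueing control. If the cost of a packet is linear in its delay, the static priority order known as the $c\mu$ rule is optimal~\cite{cox}.

However, a linear cost does not capture the growing urgency of a late packet. A more natural model charges $C_i(D)$ for a class-$i$ packet with delay $D$, where $C_i$ is convex. Haji and Newell~\cite{haji} studied this problem in 1971 through a deterministic approximation. The resulting \emph{generalized $c\mu$ rule} serves the class with the largest $\mu_iC_i'(a_i)$, where $\mu_i$ is the service rate and $a_i$ is the age of the oldest packet. Van Mieghem~\cite{vm} proved that this rule is asymptotically optimal in heavy traffic, and Mandelbaum and Stolyar~\cite{ms} extended the result to parallel servers.

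Much less is known at a fixed load. Heuristics based on the Whittle index are proposed in~\cite{ansell} for queue-length costs and in~\cite{li} for delay costs. Bhattacharya and Ephremides~\cite{be} obtained monotonicity properties for two queues with due times and tardiness costs. The closest prior work is that of Gurushankar \emph{et al.}~\cite{look}. For a preemptive two-class M/M/1 queue in which one class has a linear cost, they derive a policy, called LookAhead, which is optimal among nondecreasing index policies. Their result does not cover two nonlinear costs, non-exponential service, or policies outside that family.

The present paper removes these three restrictions. For two Poisson classes with general service times, we obtain the following results.
\begin{itemize}
\item For any pair of convex costs of polynomial growth, we characterize an optimal policy and prove that it is monotone (Theorems~\ref{th:rec} and~\ref{th:mon}).
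\item Among the policies that observe only the oldest packet of each class, an index policy is optimal (Theorem~\ref{th:idx}). We give it in closed form when both costs are quadratic or one is linear (Theorem~\ref{th:closed}). LookAhead is a special case.
\item If one cost is linear, the optimum among the policies that observe every packet is given by an index of the whole queue (Theorem~\ref{th:stop}).
\end{itemize}

For instance, consider the preemptive M/M/1 queue with arrival rates $\lambda_i$ and costs $w_iD^2$, and label the classes so that $\theta{=}\mu_2w_2/(\mu_1w_1){\leq}1$. The optimal index policy serves class~1 if and only if
\begin{equation}
\label{eq:intro}
\mu_1w_1\left(a_1+\frac{1-\theta}{\mu_1-(1-\theta)\lambda_1}\right)\geq\mu_2w_2a_2.
\end{equation}

Structural results in queueing control are usually obtained by propagating convexity and supermodularity of the value function~\cite{koole}. Our analysis needs neither. Exchanging two consecutive services yields a closed recursion for the \emph{advantage} of one class over the other. This technique is due to Berry~\cite{berry}, who introduced it for two-armed bandits (see also~\cite{yu}). A queue, unlike a bandit arm, keeps changing while it is not served. The exchange remains valid because aging and arrivals commute with the removal of the oldest packet. The closed form is then obtained from an optimal stopping problem, which we solve through the maximum of a random walk, in the spirit of~\cite{dlt,ns}.

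Section~\ref{sys} introduces the system, and Section~\ref{mdp} formulates it as a Markov decision process. Section~\ref{two} derives the optimal strategy. Section~\ref{gen} explains what fails for three or more classes, a case that remains open. Section~\ref{num} evaluates the closed-form rule, and Section~\ref{concl} summarizes our findings. The proofs are collected in the Appendices.

\section{System Description}
\label{sys}
Packets of class $i\in\{1,2\}$ arrive at a single server according to independent Poisson processes of rates $\lambda_i{>}0$. The server works through uninterrupted \emph{attempts}. An attempt on a class-$i$ packet has a random duration $S_i{>}0$ and succeeds with probability $p_i{\in}(0,1]$. The packet leaves if the attempt succeeds, and otherwise stays in the queue. Durations and outcomes are mutually independent, independent of the arrivals, and not known in advance.

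We assume that all the moments of $S_i$ are finite, and write
\begin{equation}
m_i=\E S_i,\qquad \mu_i=p_i/m_i,\qquad \rho_i=\lambda_i/\mu_i .
\end{equation}
The system is stable, \emph{i.e.}, $\rho_1{+}\rho_2{<}1$, and is initially empty.

Policies are nonanticipating and may be randomized. They are also work conserving: if packets are present when an attempt ends, the next attempt starts at once. Otherwise, the server waits for the next arrival. We also allow a \emph{clocked} version, in which the idle server performs dummy attempts until a packet is present at the end of one. Their durations are i.i.d.\ and positive, with all moments finite.

The \emph{delay} of a packet is its age at the start of its successful attempt. A class-$i$ packet with delay $D$ costs $C_i(D)$, where $C_i:[0,\infty)\to[0,\infty)$ is nondecreasing, convex and bounded by a polynomial. The objective is to minimize
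\begin{equation}
\mathcal{J}=\liminf_{n\to\infty}\frac1n\,\E\big[\text{cost of the first $n$ arrivals}\big].
\end{equation}
For the optimal policies found below, this is a limit.

The construction includes three standard systems.
\begin{itemize}
\item \emph{Nonpreemptive M/G/1 queue.} Set $p_i{=}1$, so that $D$ is the waiting time. A cost on the response time is obtained by replacing $C_i(a)$ with $\E C_i(a{+}S_i)$.
\item \emph{Slotted link with retransmissions.} Use the clocked version with all durations equal to one.
\item \emph{Preemptive M/M/1 queue.} Use the clocked version with all durations exponential of rate $\mu{=}\mu_1{+}\mu_2$, and $p_i{=}\mu_i/\mu$. This is the usual uniformization. At each point of a Poisson process of rate $\mu$, the packet in service leaves with probability $p_i$, so that $D$ is the response time.
\end{itemize}

We consider two information structures. Under \emph{full information}, the scheduler observes every arrival. Under \emph{head-of-line information}, each class is served in order of arrival, and a packet and its age become visible only when it is the oldest of its class. The second structure contains all \emph{index policies}. These assign the number $I_i(a)\in[-\infty,\infty]$ to a class-$i$ packet of age $a$, with $I_i$ nondecreasing, and serve the packet with the largest number. Ties go to class~1, and then to the older packet. Our statements apply to both structures unless one is specified, and optimality is always relative to the given structure.

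\begin{lemma}
\label{lem:red}
Serving each class in order of arrival entails no loss. In the slotted and preemptive systems, allowing the server to idle does not reduce the optimal cost.
\end{lemma}
Appendix~\ref{app:lem} contains the proof. From now on, a policy only chooses the class of each attempt.

\section{Markov Model and Optimization of the System}
\label{mdp}
The state at a decision epoch is $x{=}(x_1,x_2)$, with $x_i{=}\varnothing$ if class $i$ is empty. Otherwise, $a_i$ denotes the age of its oldest packet. Under full information, $x_i$ is the list of all the ages in class $i$, in decreasing order. Under head-of-line information, $x_i{=}a_i$, as in~\cite{li,look}.

The latter state is Markov because the interarrival times that follow the oldest packet are unobserved, independent and exponential. Let $B$ be Bernoulli with mean $p_i$ and let $T_i$ be exponential with rate $\lambda_i$. An attempt on class $i$ produces the transition
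\begin{equation}
\label{eq:hol}
a_i\;\to\;a_i+S_i-BT_i,
\end{equation}
where a negative value stands for $\varnothing$. The other class $j$ moves to $a_j{+}S_i$ if it was nonempty, and to $S_i{-}T_j$ if it was empty.

For $x_i{\neq}\varnothing$, let $K_iG(x)$ be the expected value of a function $G$ at the end of an attempt on class $i$, and let $r_i(x){=}p_iC_i(a_i)$ be the expected cost of that attempt. A choice has to be made only in the set $\Xb$ of states where both classes are nonempty. On this set,
\begin{equation}
\label{eq:comm}
K_1K_2G=K_2K_1G .
\end{equation}
In fact, in either order time advances by $S_1{+}S_2$, the same arrivals occur, and the oldest packet of each class $i$ is removed, independently, with probability $p_i$.

Let $|x|$ be $1{+}a_1{+}a_2$ plus the number of visible packets, with $a_i{=}0$ for an empty class. Denote by $\mathcal{P}$ the set of Borel functions that are bounded by a polynomial in $|x|$ and vanish at the empty state. For $G\in\mathcal{P}$, define
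\begin{equation}
Q_iG=r_i+K_iG,\qquad \mathcal{T}G(x)=\min_{i:\,x_i\neq\varnothing}Q_iG(x),
\end{equation}
with $\mathcal{T}G{=}0$ at the empty state. Let $V(x)$ be the minimum expected cost of the rest of the busy period. In the following, $c$ and $q$ denote constants independent of $x$ and $n$.

\begin{lemma}
\label{lem:dp}
We have $V\in\mathcal{P}$ and $V{=}\mathcal{T}V$. For every $G\in\mathcal{P}$,
\begin{equation}
\label{eq:vi}
|\mathcal{T}^nG(x)-V(x)|\leq c|x|^q/n .
\end{equation}
A stationary policy that always minimizes $Q_iV$ minimizes $\mathcal{J}$. A stationary policy that, with positive probability, fails to do so at the first attempt of a busy period is strictly suboptimal.
\end{lemma}
This Lemma is also proven in Appendix~\ref{app:lem}.

On $\Xb$, write $\Delta[G]{=}Q_2G{-}Q_1G$. We call $\Delta{=}\Delta[V]$ the \emph{advantage} of class~1. By Lemma~\ref{lem:dp}, the policy $\widehat\pi$ that serves class~1 in $x\in\Xb$ if and only if $\Delta(x){\geq}0$ is optimal.

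\section{Optimal Scheduling Strategy for Two Classes}
\label{two}

\subsection{Structure of the Optimal Policy}
Define
\begin{align}
f_1(a)&=p_1\,\E\big[C_1(a+S_2)-C_1(a)\big],\\
f_2(a)&=p_2\,\E\big[C_2(a+S_1)-C_2(a)\big],
\end{align}
and $f(x){=}f_1(a_1){-}f_2(a_2)$. Thus, $f_i$ is the cost of postponing an attempt on class $i$ until after an attempt on the other class. It is nonnegative, continuous and, by convexity, nondecreasing.

For a function $\delta$ on $\Xb$, let $\delta^{\pm}{=}\max(\pm\delta,0)$, \emph{extended by zero outside $\Xb$}, and define on $\Xb$
\begin{equation}
\label{eq:R}
\mathcal{R}\delta=f+K_1\delta^+-K_2\delta^- .
\end{equation}

\begin{theorem}
\label{th:rec}
The advantage satisfies $\Delta{=}\mathcal{R}\Delta$. Moreover, the iterates of $\mathcal{R}$ started from the zero function converge to it:
\begin{equation}
|\mathcal{R}^n0(x)-\Delta(x)|\leq c|x|^q/n .
\end{equation}
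\end{theorem}
The proof can be found in Appendix~\ref{app:rec}.

The three terms of~(\ref{eq:R}) have a simple meaning. The first compares the order $(1,2)$ with the order $(2,1)$. The second is the gain from being free to serve class~1 again instead of completing the order $(1,2)$. The third is the corresponding gain for class~2. The generalized $c\mu$ rule essentially retains only the first term.

Write $x_i\preceq y_i$ if $y_i$ lists at least as many packets as $x_i$ and the $k$-th oldest packet of $x_i$ is no older than that of $y_i$, for each $k$. Under head-of-line information this is the usual order on ages. In both structures, $\varnothing$ is the least element.

\begin{theorem}
\label{th:mon}
$\Delta$ is nondecreasing in $x_1$ and nonincreasing in $x_2$.
\end{theorem}
\begin{theorem}
\label{th:idx}
Under head-of-line information, $\widehat\pi$ is the index policy with $I_2(a){=}a$ and
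\begin{equation}
I_1(a)=\sup\{b\geq0:\ \Delta(a,b)\geq0\},
\end{equation}
where the supremum of the empty set is $-\infty$.
\end{theorem}
Both Theorems are proven in Appendix~\ref{app:mon}.

According to Theorem~\ref{th:mon}, a class that is served remains so if its packets become older or more numerous, or if those of the other class become younger or fewer. Theorem~\ref{th:idx} says that a single nondecreasing curve separates the two actions in the $(a_1,a_2)$ plane. No relation between the two service distributions is required.

We next give conditions under which the last term of~(\ref{eq:R}) does not affect the decision. Starting from $X_0{=}x\in\Xb$, serve class~1 repeatedly. Let $X_1,X_2,\ldots$ be the resulting states, and let $N_1$ be the number of attempts until class~1 is empty. Define
\begin{equation}
\label{eq:psi}
\psi(x)=\sup_{1\leq\tau\leq N_1}\E\sum_{n<\tau}f(X_n),
\end{equation}
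where $\tau$ ranges over stopping times.

\begin{theorem}
\label{th:stop}
Assume that one of the following holds:
\begin{enumerate}
\item[(a)] $C_2$ is linear;
\item[(b)] the information is head-of-line and, for all $a,b,s\geq0$,
\begin{equation}
\label{eq:dom}
f_1(a+s)-f_1(a)\geq f_2(b+s)-f_2(b).
\end{equation}
\end{enumerate}
Then $\Delta\leq\psi$, with equality wherever $\psi\geq0$. Hence, $\widehat\pi$ serves class~1 if and only if $\psi(x)\geq0$.
\end{theorem}
Appendix~\ref{app:stop} contains the proof.

Intuitively, under either assumption the urgency of class~1 grows faster than that of class~2. If class~1 is preferred now, it is still preferred after an attempt on class~2, and the option of serving class~2 twice is worthless.

In case~(a), $f_2$ is a constant. Let $A_n$ be the age of the oldest class-1 packet in $X_n$. Since $1\leq\E\tau\leq\E N_1<\infty$, the condition $\psi\geq0$ is equivalent to
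\begin{equation}
\label{eq:git}
\sup_{1\leq\tau\leq N_1}\frac{\E\sum_{n<\tau}f_1(A_n)}{\E\tau}\geq f_2 .
\end{equation}
The left-hand side is an index of Gittins type~\cite{gittins}, attached to the whole class-1 queue. Under full information, (\ref{eq:git}) is optimal among all policies.

\subsection{Closed Form for Linear and Quadratic Costs}
Under head-of-line information, the stopping problem can be solved explicitly. Let $U$ be the total duration of the attempts needed by one class-1 packet, and let $U_{\rm f}$ be the total duration of the failed ones. For $\theta\in[0,1]$, let $W_\theta$ be the stationary waiting time of a first-come first-served M/G/1 queue with arrival rate $\lambda_1$ and service time $(1{-}\theta)U$. Define
\begin{equation}
\label{eq:M}
M_\theta=(1-\theta)U_{\rm f}+W_\theta,
\end{equation}
where the two terms are independent.

\begin{theorem}
\label{th:closed}
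Consider head-of-line information and either of the following cases:
\begin{enumerate}
\item[(i)] $C_2$ is linear, and $\theta=0$;
\item[(ii)] $C_i(a)=w_ia^2+h_ia$ with $\mu_1w_1\geq\mu_2w_2$ and $w_1>0$, and $\theta=\mu_2w_2/(\mu_1w_1)$.
\end{enumerate}
Then $\widehat\pi$ serves class~1 if and only if
\begin{equation}
\label{eq:rule}
\E f_1(a_1+M_\theta)\geq f_2(a_2).
\end{equation}
\end{theorem}
The proof is given in Appendix~\ref{app:closed}.

Thus, class~1 is evaluated at the age it will reach after a random time $M_\theta$. For $\theta{=}0$, this time is the delay that class~1 would experience with the server to itself. It shrinks to zero as $\theta$ approaches one.

In case~(ii), let $e_i{=}\E S_i^2/(2m_i)$. A direct computation gives $f_1(a){=}m_1m_2\mu_1C_1'(a{+}e_2)$ and $f_2(a){=}m_1m_2\mu_2C_2'(a{+}e_1)$. These functions are affine, so only the mean of $M_\theta$ matters. The Pollaczek--Khinchine formula yields the following result.

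\begin{corollary}
\label{cor}
In case~(ii), $\widehat\pi$ serves class~1 if and only if
\begin{equation}
\label{eq:quad}
\mu_1C_1'(a_1+e_2+\E M_\theta)\geq\mu_2C_2'(a_2+e_1),
\end{equation}
where
\begin{equation}
\E M_\theta=(1{-}\theta)\Big(\frac1{\mu_1}-m_1\Big)+\frac{\lambda_1(1{-}\theta)^2\,\E U^2}{2\big(1-(1{-}\theta)\rho_1\big)} .
\end{equation}
\end{corollary}

In the preemptive M/M/1 queue, $U$ is exponential with rate $\mu_1$ and $e_i{=}m_i{=}1/\mu$. Then~(\ref{eq:quad}) reduces to $\mu_1C_1'(a_1{+}H)\geq\mu_2C_2'(a_2)$, with the head start
\begin{equation}
\label{eq:H}
H=\frac{1-\theta}{\mu}+\E M_\theta=\frac{1-\theta}{\mu_1-(1-\theta)\lambda_1}.
\end{equation}
This proves~(\ref{eq:intro}).

For the same queue in case~(i), we have $f_1(a){=}\mu_1\mu^{-2}\E C_1'(a{+}S)$, with $S$ exponential of rate $\mu$. The sum $X{=}M_0{+}S$ is distributed as an M/M/1 response time, which is exponential with rate $\mu_1{-}\lambda_1$. Rule~(\ref{eq:rule}) becomes $\mu_1\E C_1'(a_1{+}X)\geq\mu_2C_2'$, the LookAhead policy of~\cite{look}.

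\section{Discussion for the General Case}
\label{gen}
It is natural to ask whether Theorem~\ref{th:idx} extends to full information or to more classes. Both extensions fail. Call a policy \emph{separable} if it assigns to each nonempty class a number that depends only on the state of that class, and serves the class with the largest number, breaking ties in a fixed order.

\begin{theorem}
\label{th:neg}
There are slotted systems with linear and quadratic costs in which:
\begin{enumerate}
\item[(i)] there are two classes, and the optimal cost is strictly smaller under full information than under head-of-line information;
\item[(ii)] there are three classes, and no separable policy is optimal under either information structure.
\end{enumerate}
\end{theorem}
The examples are constructed in Appendix~\ref{app:neg}.

Both examples rely on the same effect. Postponing a packet also postpones the urgent packets just behind it. Those packets may be invisible to a head-of-line scheduler, or may belong to a third class. We do not determine the optimal policy for three or more classes. For two quadratic costs under full information, Theorems~\ref{th:rec} and~\ref{th:mon} apply, but we have no closed form.

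\section{Numerical Results}
\label{num}
Table~\ref{tab} evaluates the head start~(\ref{eq:H}) in units of the mean class-1 service time.

\begin{table}[h]
\centering
\caption{Head start $\mu_1H$ in the preemptive M/M/1 queue.}
\label{tab}
\begin{tabular}{c|ccc}
 & $\rho_1{=}0.1$ & $\rho_1{=}0.5$ & $\rho_1{=}0.9$\\ \hline
$\theta{=}1$ & 0 & 0 & 0\\
$\theta{=}0.75$ & 0.256 & 0.286 & 0.323\\
$\theta{=}0.5$ & 0.526 & 0.667 & 0.909\\
$\theta{=}0.1$ & 0.989 & 1.636 & 4.737\\
$\theta{=}0$ & 1.111 & 2 & 10
\end{tabular}
\end{table}

For $\theta{=}1$, the optimal index policy coincides with the generalized $c\mu$ rule. The correction grows with the asymmetry between the classes and with the load of class~1. Interestingly, it does not depend on $\lambda_2$. It therefore stays constant as class~2 drives the total load to one and the ages grow, in agreement with the heavy-traffic result of~\cite{vm}.

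\section{Conclusions}
\label{concl}
We studied a server shared by two Poisson classes with convex delay costs, at an arbitrary stable load. An exchange of consecutive attempts determines the optimal policy and shows that it is monotone. With head-of-line information, this policy is an index policy. For quadratic costs, it differs from the generalized $c\mu$ rule by an explicit constant. For three or more classes, an exact solution will in general have to go beyond indices computed class by class.

\appendices

\section{Proof of Lemmas~\ref{lem:red} and~\ref{lem:dp}}
\label{app:lem}
\begin{IEEEproof}[Proof of Lemma~\ref{lem:red}]
Attach a duration and an outcome to the $k$-th attempt on each class, whichever packet it serves. Given a policy, simulate it and choose the same classes, but always serve the oldest packet. The epochs of the successful attempts are unchanged. The first $k$ packets of a class now receive its first $k$ such epochs, in order. Since $C_i$ is convex, the ordered matching of arrival times to epochs has the least cost. Since $C_i$ is nondecreasing, the earliest epochs are the best.

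In the slotted and preemptive systems, the decision epochs do not depend on the policy. Simulate a policy that may idle. Serve the class it chooses, with the same outcome, whenever that class is nonempty, and otherwise serve any nonempty class. By induction, the new policy has always delivered at least as many packets of each class. Hence, it has the information needed for the simulation, and no delay increases.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma~\ref{lem:dp}]
Under the first coupling above, all work-conserving policies have the same busy periods, containing the same packets and attempts. Starting from $x$, let $N$ be the number of attempts left in the busy period. Let $Y$ be the sum of $|x|$, $N$, the number of packets still to be delivered in the period, and twice its remaining length. Then $Y$ bounds all the delays and the sizes of all the states in the period, so its cost is at most $cY^q$.

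The rest of the period consists of independent M/G/1 busy periods, one for each packet present. Their lengths and their numbers of packets and attempts have finite moments of all orders, because the service times do~\cite{gut}. The number of invisible packets is Poisson with mean at most $c|x|$. By Minkowski's inequality,
\begin{equation}
\label{eq:mom}
\E Y^k\leq c_k|x|^k\qquad\text{for every }k\geq1 .
\end{equation}
In particular, $V\in\mathcal{P}$.

By backward induction, $\mathcal{T}^nG$ is the optimal value of the problem truncated after $n$ attempts, with terminal cost $G$. Under any policy, truncation changes the cost by at most $cY^q\mathbf{1}\{N{>}n\}\leq cY^{q+1}/n$. This proves~(\ref{eq:vi}), and letting $n\to\infty$ gives $V{=}\mathcal{T}V$. By telescoping, a policy that serves class $i_k$ in its $k$-th state $X_k$ has expected cost
\begin{equation}
\label{eq:tel}
V(x)+\E\sum_{k<N}\big(Q_{i_k}V-V\big)(X_k).
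\end{equation}

Finally, let $v$ be the mean of $V$ at the start of a busy period and $\kappa$ the mean number of packets per period. Let $L\leq n$ be the index of the period containing the $n$-th arrival. The event $\{L\geq j\}$ is determined before period $j$ starts. Hence, the expected cost of the first $L$ periods is at least $v\,\E L$. The cost of period $L$ is at most the maximum of $n$ i.i.d.\ integrable variables, so its mean is $o(n)$. Since $\E L/n\to1/\kappa$, every policy has $\mathcal{J}\geq v/\kappa$. The same argument shows that, for a stationary policy, $\mathcal{J}$ is its mean cost per period divided by $\kappa$. The remaining claims follow from~(\ref{eq:tel}).
\end{IEEEproof}

\section{Proof of Theorem~\ref{th:rec}}
\label{app:rec}
\begin{IEEEproof}
Fix $G\in\mathcal{P}$ and let $\delta{=}\Delta[G]$. Due to the extension by zero,
\begin{align}
\mathcal{T}G&=Q_2G-\delta^+\quad\text{whenever }x_2\neq\varnothing,\\
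\mathcal{T}G&=Q_1G-\delta^-\quad\text{whenever }x_1\neq\varnothing .
\end{align}
From a state in $\Xb$, an attempt on one class leaves the other nonempty. Therefore, on $\Xb$,
\begin{align}
Q_1\mathcal{T}G&=r_1+K_1r_2+K_1K_2G-K_1\delta^+,\\
Q_2\mathcal{T}G&=r_2+K_2r_1+K_2K_1G-K_2\delta^- .
\end{align}
We have $K_2r_1{-}r_1{=}f_1(a_1)$ and $K_1r_2{-}r_2{=}f_2(a_2)$. Subtracting and using~(\ref{eq:comm}), we obtain
\begin{equation}
\label{eq:inter}
\Delta[\mathcal{T}G]=\mathcal{R}\Delta[G].
\end{equation}
The choice $G{=}V$ gives $\Delta{=}\mathcal{R}\Delta$. Moreover, by~(\ref{eq:vi}) and~(\ref{eq:inter}),
\begin{equation}
\label{eq:conv}
|\mathcal{R}^n\Delta[G]-\Delta|\leq c|x|^q/n .
\end{equation}

We now choose two functions $G$ whose advantages bracket zero. Let $G_1\in\mathcal{P}$ be the expected cost of the class-1 packets alone, in the rest of the busy period, when class~1 has strict priority. Then $G_1{=}r_1{+}K_1G_1$ if $x_1{\neq}\varnothing$, and $G_1{=}K_2G_1$ if only class~2 is present.

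Define $\phi{=}K_2G_1{-}G_1$ for $x_2{\neq}\varnothing$. This function vanishes if $x_1{=}\varnothing$. On $\Xb$, (\ref{eq:comm}) gives
\begin{align}
\phi&=K_2(r_1+K_1G_1)-r_1-K_1G_1\nonumber\\
&=f_1(a_1)+K_1\phi .
\end{align}
We iterate this identity. The remainder tends to zero by~(\ref{eq:mom}), so that
\begin{equation}
\label{eq:phi}
\phi(x)=\E\sum_{n<N_1}f_1(A_n)\geq0 .
\end{equation}
Furthermore, $\Delta[G_1]{=}r_2{+}\phi\geq\phi$. Exchanging the two classes gives $G_2\in\mathcal{P}$ with $\Delta[G_2]\leq0$.

The operator $\mathcal{R}$ preserves the pointwise order. If $0\leq\delta_0\leq\phi$, then $\mathcal{R}^n\delta_0$ lies between $\mathcal{R}^n\Delta[G_2]$ and $\mathcal{R}^n\Delta[G_1]$. By~(\ref{eq:conv}),
\begin{equation}
\label{eq:sand}
|\mathcal{R}^n\delta_0-\Delta|\leq c|x|^q/n\quad\text{whenever }0\leq\delta_0\leq\phi .
\end{equation}
The Theorem is the case $\delta_0{=}0$.
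\end{IEEEproof}

\section{Proof of Theorems~\ref{th:mon} and~\ref{th:idx}}
\label{app:mon}
\begin{IEEEproof}[Proof of Theorem~\ref{th:mon}]
Call a function \emph{monotone} if it is nondecreasing in $x_1$ and nonincreasing in $x_2$.

Attempts on the same class from two states of $\Xb$ can be coupled so as to preserve $\preceq$ in each class. Under head-of-line information, use the same $S_i$, $B$ and $T_i$ in~(\ref{eq:hol}). Under full information, use the same duration, outcome and arrivals. Aging both lists, or removing the oldest entry of both, preserves the order. Appending the same new packets also preserves it, because they are younger than all the others and occupy later positions in the longer list.

Suppose that $\delta$ is monotone on $\Xb$. Then $\delta^+$ is monotone on $\{x_2{\neq}\varnothing\}$, since it is nonnegative and vanishes when $x_1$ is the least element. An attempt on class~1 leads into this set, so $K_1\delta^+$ is monotone. Likewise, $-\delta^-$ is monotone on $\{x_1{\neq}\varnothing\}$, and so $-K_2\delta^-$ is monotone. As $f$ is monotone, so is $\mathcal{R}\delta$. By induction every $\mathcal{R}^n0$ is monotone, and the same holds for the limit $\Delta$.
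\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{th:idx}]
Since $T_i$ has a density, dominated convergence shows that $\mathcal{R}$ preserves continuity of polynomially bounded functions on $[0,\infty)^2$. The convergence in Theorem~\ref{th:rec} is locally uniform, so $\Delta$ is continuous. By Theorem~\ref{th:mon}, the set $\{b:\Delta(a,b)\geq0\}$ is a closed initial segment of $[0,\infty)$ that grows with $a$. Thus, $I_1$ is nondecreasing, and $\Delta(a_1,a_2)\geq0$ if and only if $I_1(a_1)\geq a_2$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{th:stop}}
\label{app:stop}
\begin{IEEEproof}
Set $\psi_0{=}0$ and $\psi_{n+1}{=}f{+}K_1\psi_n^+$. For $n\geq1$, $\psi_n$ is the value of~(\ref{eq:psi}) restricted to $\tau\leq n$. By~(\ref{eq:mom}), $\psi_n\to\psi$ and
\begin{equation}
\psi=f+K_1\psi^+ .
\end{equation}
Dropping the last term of~(\ref{eq:R}) gives $\mathcal{R}^n0\leq\psi_n$ by induction. Hence, $\Delta\leq\psi$. As in Appendix~\ref{app:mon}, $\psi$ is monotone.

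Let $\mathcal{C}{=}\{x\in\Xb:\psi(x)\geq0\}$. We claim that an attempt on class~2 from a state in $\mathcal{C}$ either empties class~2 or ends in $\mathcal{C}$.

In case~(a), $f_2$ is constant, so $\psi$ depends only on $x_1$. An attempt on class~2 can only increase $x_1$ in the order $\preceq$, and the claim follows.

In case~(b), we have for all $s\geq0$
\begin{equation}
\label{eq:diag}
\psi_n(a_1+s,a_2+s)\geq\psi_n(a_1,a_2).
\end{equation}
In fact, $f$ has this property by~(\ref{eq:dom}). Couple the attempts on class~1 from the two states. Either class~1 becomes empty in the unshifted system, where $\psi_n^+$ is then zero, or the next states again differ by $(s,s)$. Thus, (\ref{eq:diag}) follows by induction, and it passes to $\psi$. An attempt on class~2 that does not empty it leads to $(a_1{+}S_2,b)$ with $b\leq a_2{+}S_2$. Then
\begin{equation}
\psi(a_1{+}S_2,b)\geq\psi(a_1{+}S_2,a_2{+}S_2)\geq\psi(a_1,a_2),
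\end{equation}
which proves the claim.

Now let $\delta_n{=}\mathcal{R}^n\psi^+$. We show by induction that $\delta_n\geq\psi$ on $\mathcal{C}$. This is clear for $n{=}0$. If it holds for $n$, then $\delta_n^+\geq\psi^+$ everywhere and $\delta_n^-{=}0$ on $\mathcal{C}$. By the claim, $K_2\delta_n^-{=}0$ on $\mathcal{C}$. Therefore, on $\mathcal{C}$,
\begin{equation}
\delta_{n+1}\geq f+K_1\psi^+=\psi .
\end{equation}
Since $f_1,f_2\geq0$, comparing~(\ref{eq:psi}) with~(\ref{eq:phi}) gives $0\leq\psi^+\leq\phi$. By~(\ref{eq:sand}), $\delta_n\to\Delta$. Hence, $\Delta\geq\psi$ on $\mathcal{C}$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{th:closed}}
\label{app:closed}
\begin{IEEEproof}
In both cases, $f(x){=}g(z)$ with $z{=}a_1{-}\theta a_2$, for a nondecreasing and polynomially bounded function $g$ on $\mathbb{R}$. In case~(i), take $g(y){=}f_1(\max(y,0)){-}f_2$. In case~(ii), $f_i$ is affine with slope $2m_1m_2\mu_iw_i$, so $g$ is affine. Condition~(\ref{eq:dom}) holds in both cases. By Theorem~\ref{th:stop}, it suffices to show that $\psi(x)\geq0$ if and only if $\E g(z{+}M_\theta)\geq0$.

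Let $Z_n$ be the random walk with $Z_0{=}0$ and steps distributed as $(1{-}\theta)S_1{-}BT_1$. Its drift is $(1{-}\theta)m_1{-}p_1/\lambda_1<0$. By~(\ref{eq:hol}),
\begin{equation}
f(X_n)=g(z+Z_n)\qquad\text{for }n<N_1 .
\end{equation}

We first identify the law of $M{=}\sup_{n\geq0}Z_n$. Failed attempts give nonnegative steps, so the supremum is attained just before a success. Before the first success, the walk is at $(1{-}\theta)U_{\rm f}$. The increments between consecutive such instants are i.i.d.\ and independent of this value. Each consists of one successful attempt and the failed attempts of the next packet, and is thus distributed as $(1{-}\theta)U{-}T_1$. By Lindley's representation, the supremum of their partial sums has the law of $W_\theta$. Therefore, $M$ has the law of $M_\theta$, and all its moments are finite.

Let $\sigma{=}\min\{n\geq1:Z_n\leq0\}$ and $\eta{=}\Pb(M{=}0)>0$. Reversing the first $n$ steps, as in the duality lemma~\cite{feller}, gives
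\begin{equation}
\Pb(\sigma{>}n,\,Z_n{\in}\cdot)=\Pb(Z_n{>}Z_k\ \forall k{<}n,\,Z_n{\in}\cdot).
\end{equation}
After multiplication by $\eta$, the right-hand side is the probability that the supremum is first attained at time $n$ and lies in the given set. Summing over $n$, we obtain
\begin{equation}
\label{eq:dual}
\E\sum_{n<\sigma}g(z+Z_n)=\frac{\E g(z+M)}{\eta},
\end{equation}
with absolute convergence.

Suppose that $\E g(z{+}M)\geq0$. When class~1 becomes empty, (\ref{eq:hol}) gives $Z_{N_1}<-a_1\leq0$. Thus, $\sigma\leq N_1$ is admissible in~(\ref{eq:psi}), and~(\ref{eq:dual}) yields $\psi(x)\geq0$.

Suppose instead that $\E g(z{+}M)<0$, so that $g<0$ on $(-\infty,z]$. Remove the constraint $\tau\leq N_1$ and define
\begin{equation}
\chi(y)=\sup_{\tau\geq1}\E\sum_{n<\tau}g(y+Z_n),
\end{equation}
where $\tau$ ranges over bounded stopping times. We have $\chi(y)\leq\sum_n\E\, g(y{+}Z_n)^+$. The $n$-th summand vanishes unless $Z_n>z{-}y$. For $n\geq c(1{+}|y{-}z|)$, this event has probability $O(n^{-k})$ for every $k$, since the drift is negative and the steps have all moments. By the Cauchy--Schwarz inequality, $\chi$ is finite and polynomially bounded. It is also nondecreasing, and satisfies $\psi(x)\leq\chi(z)$ and
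\begin{equation}
\label{eq:chi}
\chi(y)=g(y)+\E\chi^+(y+Z_1).
\end{equation}

Assume that $\chi(z)\geq0$. Then $\chi^+{=}\chi$ on $[z,\infty)$, and we can iterate~(\ref{eq:chi}) up to time $\sigma$. The passage to the limit is justified by the integrable bound $\chi^+(z{+}M)$. Since $Z_\sigma\leq0$,
\begin{equation}
\chi(z)=\frac{\E g(z+M)}{\eta}+\E\chi^+(z+Z_\sigma)<\chi(z),
\end{equation}
a contradiction. Hence, $\psi(x)\leq\chi(z)<0$.
\end{IEEEproof}

\section{Proof of Theorem~\ref{th:neg}}
\label{app:neg}
\begin{IEEEproof}
The proofs of Lemmas~\ref{lem:red} and~\ref{lem:dp} apply to any number of classes. Consider a slotted system in which every attempt succeeds. Classes $1$ and $1'$ have cost $D^2$, and class $2$ has cost $2.5D$. All three arrival rates equal $\epsilon$.

In state A there are only a class-1 packet of age $a\in[0.55,0.6]$ and a class-2 packet of age $b\in(0,1)$. State B contains, in addition, a class-$1'$ packet of age $a'\in[0.45,0.5]$. Both families of states have positive density at the first attempt of a busy period.

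Suppose first that there are no other packets. In state A, the order $(1,2)$ costs $1.5{-}2a\geq0.3$ more than the order $(2,1)$. In state B, after subtracting $a^2{+}a'^2{+}2.5b$, the six orders cost
\begin{equation*}
\begin{array}{ll}
(1,1',2):\ 6+2a', & (1',1,2):\ 6+2a,\\
(1,2,1'):\ 6.5+4a', & (1',2,1):\ 6.5+4a,\\
(2,1,1'):\ 5+2a+4a', & (2,1',1):\ 5+2a'+4a .
\end{array}
\end{equation*}
The order $(1,1',2)$ beats each of the others by at least $0.1$.

With probability $1{-}O(\epsilon)$, no other packet is present or arrives in the next three slots. The bound~(\ref{eq:mom}) is uniform for small $\epsilon$, so the complementary event contributes $O(\sqrt\epsilon)$ to the expected cost of any policy. Thus, for small $\epsilon$ and under either information structure, the unique optimal action is class~2 in state A and class~1 in state B.

For given $(a,b)$, a separable policy ranks classes 1 and 2 in the same way in A and in B, and so it errs in one of them. By Lemma~\ref{lem:dp} it is strictly suboptimal, which proves~(ii).

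For~(i), merge classes $1$ and $1'$. Under full information, the unique optimal actions in A and B are still different. The optimal head-of-line policy $\widehat\pi$ is stationary and sees the same pair $(a,b)$ in both states. By Lemma~\ref{lem:dp}, it is strictly suboptimal under full information.
\end{IEEEproof}

\end{document}
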